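# When can the size of a set be estimated from a uniform sample?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be an unknown up-set of a known partially ordered set, and suppose we can sample uniformly from $T$. Estimating $|T|$ is the birthday problem when the order is an antichain, and the German tank problem when it is a chain. Chatterjee, Diaconis and Holmes gave an estimator for the cases in between. We determine exactly which orders permit estimation. Let $b$ be the largest number of nearly disjoint up-sets of comparable size. If $b=\infty$, no sample size guarantees any constant-factor approximation. If $b<\infty$, relative error $\varepsilon$ takes at least order $\sqrt b$ and at most $(\varepsilon^{-1}\log (b+1))^{O(\log (b+1))}$ observations, and both extremes occur. At each fixed accuracy, a ratio estimator is optimal up to a polynomial on every poset. Versions of this optimality result hold for closure systems and for arbitrary families of sets. For convex subsets of any finite poset, the required sample size is of the order of the square root of the width.

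## 1 Introduction

### 1.1 Background

Suppose $X_1,\dots,X_n$ are drawn independently and uniformly from an unknown set $T$. If nothing is known about $T$, only repeated values carry information about its size, and about $|T|^{1/2}$ draws are needed. If $T$ is an initial segment of the integers, a bounded number of draws gives any fixed relative accuracy.

Chatterjee, Diaconis and Holmes [5] put both problems in one framework. The set $T$ is an *up-set* of a known poset: $x\in T$ and $x\preceq y$ imply $y\in T$. Their method of cascading exclusion leads to the estimator

$$\frac{n\,|{\uparrow}\{X_1,\dots,X_n\}|}{N_n}, \tag{1.1}$$

where ${\uparrow}$ denotes the generated up-set and $N_n$ counts the $i$ with $X_j\preceq X_i$ for some $j\ne i$. This divides the size of a subset of $T$ by an estimate of the chance of landing in it. They show that it is accurate when $N_n\gg\sqrt n$, and prove analogues for convex bodies and for convex subsets of posets.

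This is a sufficient condition for one estimator. It does not say which orders make estimation possible, or whether some quite different method could do much better than a ratio. We answer both questions.

### 1.2 The birthday number

Let $(S,\mathcal S,\nu)$ be a $\sigma$-finite measure space, and write $|A|=\nu(A)$. Counting measure is the basic case. A sample from a set $T$ with $0<|T|<\infty$ is an i.i.d. sample with density $1_T/|T|$.

Let $\mathcal F$ be a known family of measurable sets, and let $K\ge1$. An estimator $\hat M$, possibly randomized, is *$K$-accurate on $\mathcal F$* if

$$\mathbb P\big(|T|/K\le \hat M\le K|T|\big)\ge 2/3$$

for every $T\in\mathcal F$ with $0<|T|<\infty$. Let $n_{\mathcal F}(\varepsilon)$ be the least sample size $n\ge1$ admitting a $(1+\varepsilon)$-accurate estimator. Throughout, $C$ and $c$ are positive absolute constants whose values may vary.

Now let $S$ be partially ordered, and let $\mathcal U$ be its family of measurable up-sets. The *birthday number* $b$ is the supremum of the $m$ for which there are $M>0$ and $T_1,\dots,T_m\in\mathcal U$ with

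$$M\le |T_i|\le 2M,\qquad \Big|T_i\cap\bigcup_{j\ne i}T_j\Big|\le \frac{M}{\sqrt m}\qquad(1\le i\le m). \tag{1.2}$$

With counting measure, a finite chain has $b=1$ and an antichain has $b=|S|$.

**Theorem 1.1.** *Let $0<\varepsilon\le1/3$.*

*(a) On every poset, a $K$-accurate estimator for $\mathcal U$ needs $n\ge \sqrt b/(12K)$ observations.*

*(b) On every poset with $b<\infty$,*

$$n_{\mathcal U}(\varepsilon)\le\Big(\frac{\log(b+1)}{\varepsilon}\Big)^{C\log(b+1)}.$$

*(c) For each integer $\gamma\ge3$ there is a measured poset with $b\le4\cdot256^\gamma$ and $n_{\mathcal U}(\varepsilon)\ge\frac14(\gamma/(11\varepsilon))^\gamma$ for all such $\varepsilon$.*

Thus a hidden birthday problem is the only obstruction to estimating size, and estimation is all or nothing. Either no sample size gives any constant-factor guarantee, or the relative error decays like a power of $n$, uniformly over all up-sets.

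Antichains attain the order $\sqrt b$ in (a). By (c), the worst case among posets with birthday number at most $b$ is $(\varepsilon^{-1}\log b)^{\Theta(\log b)}$ for large $b$.

### 1.3 Landmarks

The estimator behind (b) is a ratio like (1.1), but it uses a different set. Say that $T$ *$\varepsilon$-contains* $A$ if $|A\setminus T|\le\varepsilon|A|$.

For $\varepsilon\le1/3$, the *landmark number* $\Lambda_{\mathcal F}(\varepsilon)$ is the least positive integer $\Lambda$ with the following property. For every $M>0$ there is a list of at most $e^\Lambda$ sets, each of finite size at least $M/\Lambda$, such that every $T\in\mathcal F$ with $M\le|T|\le2M$ $\varepsilon$-contains a set on the list. Sets larger than $4M$ are useless here, and we discard them.

Let $\mathcal A_j$ be the list for $M=2^j$, and let $N(A)$ count the observations in $A$. The *landmark estimator* is

$$\hat M=\inf\Big\{\frac{n|A|}{N(A)}:\ A\in\bigcup_{j\in\mathbb Z}\mathcal A_j,\ N(A)\ge\frac n{4\Lambda}\Big\}. \tag{1.3}$$

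Call an estimator *$K$-safe* if, for every $M>0$ and every sampling density $f\le1/M$, it is at least $M/K$ with probability at least $2/3$. A safe estimator is protected against underestimation even when the model is wrong.

**Theorem 1.2.** *Let $\mathcal F$ be any family, let $\varepsilon\le1/4$, and suppose $\Lambda=\Lambda_{\mathcal F}(\varepsilon)<\infty$. If $n\ge C\Lambda^2/\varepsilon^2$, then (1.3) is $(1+4\varepsilon)$-accurate on $\mathcal F$ and $(1+\varepsilon)$-safe.*

On a poset, no other method does much better.

**Theorem 1.3.** *If $n_0=n_{\mathcal U}(1/3)$ is finite, then for every $\varepsilon\le1/3$,*

$$\Lambda_{\mathcal U}(\varepsilon)\le(2n_0)^{C\log(1/\varepsilon)}.$$

So the optimal sample size $n_0$ and the covering quantity $\Lambda_{\mathcal U}(1/12)$ bound each other polynomially, with exponents that do not depend on the poset. At each fixed accuracy, the landmark estimator is optimal up to a polynomial.

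Theorems 1.1(a), 1.1(b) and 1.3 use only that $\mathcal U$ is closed under finite unions and intersections. They concern sample size. We make no claim of efficient computation, and we have not optimized the exponents.

Here is the idea of the proofs. If there is no short list of landmarks, then a suitably chosen random up-set looks like independent coin tossing, with a success probability $p(x)$ that is rarely near one. Intersecting $r$ independent copies replaces $p$ by $p^r$. For some $r$, such intersections are nearly disjoint, which gives (1.2). For Theorem 1.3, a union of intersections replaces small values of $p$ by approximately $2p$. This doubles the size and barely changes the law of the sample.

Section 2.1 treats examples, and Section 2.2 proves Theorem 1.1(c). Section 2.3 settles the case of convex subsets of finite posets. Section 2.4 goes beyond posets, and Section 2.5 reviews earlier work. The remaining proofs are in the Appendix.

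We use two standard facts. First, suppose every member of one finite subfamily is more than $K^2$ times as large as every member of another. If a $K$-accurate estimator exists, then any mixtures of sampling laws over the two subfamilies are at total variation distance at least $1/3$. Second, for nonnegative $f,g$ with finite positive integrals,

$$d_{TV}\Big(\frac f{\int f},\frac g{\int g}\Big)\le\frac{\int|f-g|}{\int g}. \tag{1.4}$$

## 2 Applications

### 2.1 Trees, partitions and monotone families

Subtrees and integer partitions both appear as up-sets in [5]. For subtrees of the infinite binary tree, $m$ sufficiently long paths that separate early satisfy (1.2). For partitions, take the rectangular diagrams of shape $L^i\times L^{m-i}$, $1\le i\le m$. Each has $L^m$ cells and shares at most $2L^{m-1}$ with the others, so (1.2) holds for $L\ge2\sqrt m$. In both cases $b=\infty$. The data-dependent condition in [5] therefore cannot be replaced by a uniform guarantee, whatever estimator is used.

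For the Boolean lattice, the following lemma gives a positive result.

**Lemma 2.1.** *Let $f:(0,\infty)\to[0,1]$ be nonincreasing with $f(2u)\le f(u)^2$. Let $\gamma\ge1$ and $u_f=\sup\{u:f(u)\ge4^{-\gamma}\}$, with $\sup\emptyset=0$. Then $\int_0^\infty f(u)\,d(u^\gamma)\le2u_f^\gamma$.*

*Proof.* For $u>2^ju_f$ we have $f(u)\le f(2^{-j}u)^{2^j}\le4^{-\gamma2^j}$. If $u_f=0$, this forces $f=0$. Otherwise the integral is at most

$$u_f^\gamma\Big(1+\sum_{j\ge0}2^{(j+1)\gamma}4^{-\gamma2^j}\Big)\le2u_f^\gamma.\qquad\square$$

**Example 2.2 (Lubell measure).** Give each of the $d+1$ levels of $\{0,1\}^d$ mass $1/(d+1)$, spread evenly. Then $\nu=\int_0^\infty P_ue^{-u}du$, where $P_u$ has independent Bernoulli$(e^{-u})$ coordinates.

For an up-set $T$, put $f_T(u)=P_u(T)$. The coordinatewise minimum of two independent $P_u$ points has law $P_{2u}$, so $f_T(2u)\le f_T(u)^2$. Lemma 2.1 with $\gamma=1$ gives $|T|\le\min(1,2u_{f_T})$.

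Harris's inequality [9] states that increasing events are positively correlated under product measures. With $v=\min(u_{f_T},u_{f_{T'}})$, it gives

$$|T\cap T'|\ge\frac{1-e^{-v}}{16}\ge\frac{\min(1,2v)}{48}\ge\frac{\min(|T|,|T'|)}{48}.$$

Hence $b\le48^2$, and the measure of any monotone family can be estimated from $\varepsilon^{-C}$ observations in every dimension. In contrast, two independent points from $\nu$ are comparable with probability $O(\log d/d)$. When $T$ is the whole lattice, (1.1) is therefore undefined with high probability if $n\ll\sqrt{d/\log d}$.

### 2.2 An extremal poset

*Proof of Theorem 1.1(c).* Index coordinates by pairs $(a,i)$, with $a\ge1$ rational and $i\in\mathbb N$. Let $S$ consist of the pairs $(u,x)$, where $u>0$ and $x$ is a binary array on these coordinates. Put $(u,x)\preceq(v,y)$ if $u\ge v$ and $x\le y$.

Under $\nu$, give $u$ the measure $d(u^\gamma)$. Given $u$, let $x$ have the product law $P_u$ in which $x_{a,i}$ has mean

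$$p_a(u)=\min(1,ae^{-u}).$$

For an up-set $T$ with sections $T_u$, put $f_T(u)=P_u(T_u)$. The sections are increasing events that shrink as $u$ grows, and $p_a(2u)\le p_a(u)^2$. As in Example 2.2, $f_T$ satisfies the hypotheses of Lemma 2.1. If $|T|,|T'|\ge M$, that lemma and Harris's inequality give $|T\cap T'|\ge16^{-\gamma}M/2$. Thus $b\le4\cdot256^\gamma$.

The up-set $T_{a,i}=\{x_{a,i}=1\}$ has size $M_a=a\gamma!-\Delta_a$, where

$$\Delta_a=\int_0^{\log a}(ae^{-u}-1)\,d(u^\gamma)\le(a-1)(\log a)^\gamma.$$

Let $Q_a$ have density $p_a(u)/M_a$ with respect to $\nu$. Choose $i$ uniformly from $\{1,\dots,L\}$ and draw $n$ points from $T_{a,i}$. Their density with respect to $Q_a^{\otimes n}$ is

$$\frac1L\sum_{i=1}^L\prod_{t=1}^n\frac{x^{(t)}_{a,i}}{p_a(u_t)}.$$

Given $u_1,\dots,u_n$, the summands are i.i.d. with mean one. By the strong law and Scheffé's lemma, this mixture converges in total variation to $Q_a^{\otimes n}$ as $L\to\infty$.

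Choose a rational $a$ with $3\varepsilon\le a-1\le4\varepsilon$. Since $\log a\le1$ and $\gamma!\ge6$,

$$M_a/M_1\ge1+\tfrac56(a-1)>(1+\varepsilon)^2.$$

By (1.4), $d_{TV}(Q_a,Q_1)\le(4\varepsilon)^{\gamma+1}/\gamma!$. A $(1+\varepsilon)$-accurate estimator therefore needs

$$n\ge\frac{\gamma!}{3(4\varepsilon)^{\gamma+1}}\ge\frac14\Big(\frac{\gamma}{11\varepsilon}\Big)^\gamma.\qquad\square$$

In this poset, sample points are almost surely incomparable. So $N_n=0$ for every $n$, although size can be estimated at a polynomial rate.

### 2.3 Convex subsets of a finite poset

A set $T$ is *convex* if $x\preceq y\preceq z$ and $x,z\in T$ imply $y\in T$. The *width* of a poset is the size of its largest antichain.

**Theorem 2.3.** *Let $\mathcal F$ be the convex subsets of a finite poset of width $w$, with counting measure. For $\varepsilon\le1/3$,*

$$\sqrt w/16\le n_{\mathcal F}(\varepsilon)\le C\varepsilon^{-3/2}\sqrt w.$$

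For comparison, on an antichain the condition $N_n\gg\sqrt n$ of [5] requires $n\gg w^{2/3}$.

*Proof.* Every subset of a largest antichain is convex. Theorem 1.1(a), applied to that antichain, gives the lower bound.

By Dilworth's theorem [7], the poset is a disjoint union of $w$ chains. Represent each chain by consecutive unit intervals on its own line, and replace each observation by a uniform point of its interval. We obtain a uniform sample from a union of at most $w$ intervals of total length $M=|T|$. Points on different lines are at infinite distance.

Let $k=\lceil400/\varepsilon^2\rceil$, let $R$ be the $k$th smallest distance between pairs of sample points, and put

$$\hat M=n(n-1)R/k.$$

Let $Z(r)$ count the pairs at distance at most $r$. Put $r_\pm=(1\pm\varepsilon/2)kM/(n(n-1))$ and $\tau=2wr_+/M$. For $n\ge C\varepsilon^{-3/2}\sqrt w$ we have $\tau\le\varepsilon/8$ and $n\ge1000/\varepsilon$.

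Fix $r\le r_+$, and let $g(x)$ be the chance that a sample point is within $r$ of $x$. Then $0\le g\le2r/M$, and $g=2r/M$ outside a set of probability at most $\tau$. Hence

$$\mathbb EZ(r_-)\le(1-\varepsilon/2)k,\qquad \mathbb EZ(r_+)\ge(1+\varepsilon/4)k,$$

$$\operatorname{Var}Z(r)\le\mathbb EZ(r)+n^3(2r/M)^2\tau\le2k+5\varepsilon k^2/n.$$

By Chebyshev's inequality, each of the events $Z(r_-)\ge k$ and $Z(r_+)<k$ has probability at most $32/(\varepsilon^2k)+80/(\varepsilon n)<1/6$. Outside them, $r_-<R\le r_+$, so $|\hat M/M-1|\le\varepsilon/2$. $\square$

### 2.4 Closure systems and arbitrary families

Convex bodies, subspaces and the closed sets of convex geometries are not closed under unions. Landmarks remain necessary for such families if the estimator must be safe, or must also handle unions of two sets.

**Theorem 2.4.** *Let $0<|S|<\infty$ and $H\ge1$. Let $\mathcal F$ be any family of sets of size at least $e^{-H}|S|$.*

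*(a) Let $\varepsilon\le1/200$. If an estimator based on $n$ observations is $(1+\varepsilon)$-accurate on $\mathcal F$ and $(1+\varepsilon)$-safe, then*

$$\Lambda_{\mathcal F}(36\varepsilon)\le H^2(n/\varepsilon)^C.$$

*(b) Suppose $\mathcal F\subseteq\mathcal C$, where $\mathcal C$ is closed under finite intersections. If an estimator based on $n$ observations is $\frac43$-accurate on $\{T\cup T':T,T'\in\mathcal C\}$, then for all $\varepsilon\le1/3$,*

$$\Lambda_{\mathcal F}(\varepsilon)\le H^2\big(\varepsilon^{-1}\log (2n)\big)^{C\log (2n)}.$$

Together with Theorem 1.2, part (a) characterizes safe estimation for every family, up to a polynomial in the sample size, $1/\varepsilon$ and $H$, and a constant factor in $\varepsilon$.

For subsets of a finite set, $H$ is logarithmic in $|S|$. For convex bodies in a ball of radius $R$ in $\mathbb R^d$, each containing a ball of radius $r$, one can take $H=1+d\log(R/r)$.

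### 2.5 Literature review

Cheng, Eck and Crawford [6] survey estimators of the size of a hidden set, and Lee and Miller [10] extend the tank problem to other shapes. Rubinfeld and Vasilyan [18] estimate support size for monotone distributions on the Boolean cube. For convex bodies, Baldin and Reiß [1] give an optimal estimator in fixed dimension. Eldan [8] shows that polynomially many points do not suffice in high dimension. We know of no earlier characterization for general posets.

An infimum of ratios as in (1.3) is due to Blanchard, Lee and Scott [3], in the setting of mixture proportions. Scott [19] obtained rates for it by assuming an *anchor set*; see also [17]. Landmarks are approximate anchor sets, and Theorem 1.2 is a multiscale version of that argument. The new direction is the converse: Theorems 1.1(b), 1.3 and 2.4 prove that such sets must exist.

The all-or-nothing statement recalls the theorem of Sinclair and Jerrum [20] that crude approximate counting can be made accurate for self-reducible problems. That theorem uses access to subproblems, whereas here there is only one sample. Benedek and Itai [2] characterized learning a set under a fixed measure by finite covers. Estimating size needs less: the sets $T_{1,i}$ of Section 2.2 form an infinite separated family.

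Our proofs borrow three further ideas. Lemma A.1 adapts the pinning lemma [11, 13, 16]. The inequality $f(2u)\le f(u)^2$ comes from the theory of thresholds [4]. Changing a coin's bias by monotone formulas goes back to Moore and Shannon [14], and doubling it is a classical Bernoulli factory problem [15]. We need a monotone doubling procedure, and obtain it from the cyclotomic identity [12].

## A Appendix

### A.1 Proof of Theorem 1.1(a)

Take sets satisfying (1.2). We show that $n\ge\sqrt m/(12K)$, and may assume $m\ge5K^2$. The private parts $D_i=T_i\setminus\bigcup_{j\ne i}T_j$ are disjoint, with sizes in $[M/2,2M]$. For a set $I$ of $k$ indices, the up-set $T_I=\bigcup_{i\in I}T_i$ has size in $[kM/2,2kM]$.

Let $E$ be the event that the $n$ observations lie in $n$ different private parts. Under $T_I$, an observation misses all private parts with probability at most $2/\sqrt m$. Two observations share a private part with probability at most $4/k$. Thus

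$$\mathbb P(E^c)\le2n/\sqrt m+2n^2/k. \tag{A.1}$$

Choose $I$ among the $k$-element sets with probability proportional to $|T_I|^n$. The density of the sample is then proportional to the number of $I$ for which $T_I$ contains all the observations. This number is constant on $E$. The same is true when sampling from the union of all $m$ sets. So the distance between these two laws is at most the right side of (A.1).

Take $k=\lfloor m/(5K^2)\rfloor\ge m/(10K^2)$. The sizes in the two experiments differ by a factor of at least $m/(4k)>K^2$. With $y=Kn/\sqrt m$, accuracy forces $2y+20y^2\ge1/3$. Hence $y>1/12$. $\square$

### A.2 Proof of Theorem 1.2

Put $k=n/(4\Lambda)$. Suppose the sampling density is at most $1/M$, and let $2^J\le M<2^{J+1}$. Call a listed set $A$ *misleading* if $N(A)\ge k$ and $n|A|/N(A)<M/(1+\varepsilon)$.

Put $a=n|A|/M\ge\mathbb EN(A)$ and $t=\max(k,(1+\varepsilon)a)$. Chernoff's inequality gives

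$$\mathbb P(A\text{ is misleading})\le e^{-a}(ea/t)^t\le e^{-\varepsilon^2k/4}.$$

Let $A\in\mathcal A_j$. If $j>J+1+\log_2\Lambda$, then $|A|>M$, so $A$ cannot mislead. If $j=J-\lceil\log_2(16e\Lambda)\rceil-i$ with $i\ge1$, then $ea/k\le2^{-i}$, and the probability is at most $2^{-ik}$. At most $2\log_2\Lambda+9$ values of $j$ remain. So the chance that some set misleads is at most

$$e^\Lambda\big[(2\log_2\Lambda+9)e^{-\varepsilon^2k/4}+2^{1-k}\big]\le1/6.$$

This proves safety.

Now sample from $T\in\mathcal F$, and take $M=|T|$. Then $T$ $\varepsilon$-contains some $A\in\mathcal A_J$, and

$$\mathbb EN(A)\ge(1-\varepsilon)n|A|/M\ge3k/2.$$

With probability at least $1-e^{-\varepsilon^2k/2}\ge5/6$, we have $N(A)\ge(1-\varepsilon)\mathbb EN(A)\ge k$. In that case $\hat M\le M/(1-\varepsilon)^2\le(1+4\varepsilon)M$. $\square$

### A.3 Pseudorandom families

The remaining proofs rest on five lemmas. Fix a set $\Omega$ with $V=|\Omega|\in[1,\infty)$. In this subsection, families consist of subsets of $\Omega$ of size at most $2$, and integrals are over $\Omega$. Finite families are indexed and may contain repeats.

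Let $T$ be a uniformly chosen member of a nonempty finite family. The *profile* of the family is $p(x)=\mathbb P(x\in T)$. Put $a_r=\int p^r\,d\nu$, so that $a_1\le2$.

For $s\ge1$, let $N=\lceil sV\rceil$, and let $Z_1,Z_2,\dots$ be i.i.d. uniform points of $\Omega$, independent of $T$. Label $Z_i$ by $Y_i=1_T(Z_i)$. In the *ideal model*, the labels are instead independent given the points, with means $p(Z_i)$. The family is *$s$-pseudorandom* if the two laws of $(Z_i,Y_i)_{i\le N}$ are within $1/s$ in total variation.

**Lemma A.1.** *Every nonempty finite family has an $s$-pseudorandom subfamily containing at least a fraction $\exp(-192s^4\log^2(2V))$ of its members.*

*Proof.* Let $h_t$ be the conditional entropy of $Y_{t+1}$ given $Z_1,\dots,Z_{t+1},Y_1,\dots,Y_t$. By exchangeability, $h_t$ is nonincreasing. Since $\mathbb P(Y_1=1)\le2/V$, we have $h_0\le(2/V)\log(2V)$. Thus $Nh_0\le W:=4s\log(2V)$.

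Given the first $t$ labelled points, $T$ is uniform on the subfamily consistent with them. Let $\rho_t$ be the fraction of members in this subfamily. Let $D_t$ be the relative entropy of the conditional law of the next $N$ labelled points with respect to the ideal model for this subfamily. The chain rule gives

$$\mathbb ED_t=Nh_t-\sum_{i=0}^{N-1}h_{t+i}\le N(h_t-h_{t+N}),\qquad \mathbb E\log\frac1{\rho_t}=\sum_{i<t}h_i\le th_0.$$

Let $R=\lceil3Ws^2\rceil$, and sum the first bound over $t=0,N,\dots,(R-1)N$. For one such $t$ we get $\mathbb ED_t\le W/R$, and also $\mathbb E\log(1/\rho_t)\le RW$. By Markov's inequality, some outcome satisfies both

$$D_t\le3W/R\le s^{-2},\qquad \log(1/\rho_t)\le3RW\le12W^2s^2.$$

Pinsker's inequality finishes the proof. $\square$

Draw $T_1,\dots,T_k$ independently from an $s$-pseudorandom family. A Boolean function $\Phi$ of $k$ bits produces the random set

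$$U=\{x\in\Omega:\Phi(1_{T_1}(x),\dots,1_{T_k}(x))=1\}.$$

Let $\phi(t)$ be the mean of $\Phi$ on independent Bernoulli$(t)$ bits. Then $m=\int\phi(p)\,d\nu$ is the mean of $|U|$.

**Lemma A.2.** *Suppose $m>0$ and $0<\eta<1$, and put $\kappa=k/s+12/(\eta^2sm)$.*

*(a) We have $(1-\eta)m\le|U|\le(1+\eta)m$ with probability at least $1-\kappa$.*

*(b) Suppose an estimator uses $n\le sm/2$ observations and is $K$-accurate on the possible values of $U$. On a sample with density $\phi(p)/m$, it lies in $[(1-\eta)m/K,\,(1+\eta)Km]$ with probability at least $2/3-3\kappa$.*

*Proof.* Label $Z_1,\dots,Z_N$ by membership in $U$. Replace the label vectors of $T_1,\dots,T_k$ by ideal ones, one at a time. This shows that the labelled points are within $k/s$ in total variation of the ideal model with means $\phi(p(Z_i))$.

Let $Y$ count the labels equal to one, and put $\sigma=N/V\ge s$. In the ideal model $Y$ is binomial with mean $\sigma m$. So in the real model

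$$\mathbb P(|Y/\sigma-m|>\eta m/2)\le k/s+4/(\eta^2sm).$$

Given $U$, the variable $Y$ is binomial with mean $\sigma|U|$. If $||U|-m|>\eta m$, Chebyshev's inequality gives

$$\mathbb P\big(|Y/\sigma-m|\le\eta m/2\mid U\big)\le\frac{4|U|}{\sigma(|U|-m)^2}\le\frac8{\eta^2sm}.$$

Adding the two bounds proves (a).

For (b), continue the sequence $Z_i$ and take the first $n$ points labelled one. In the real model they form a sample from $U$, provided $|U|>0$. By (a), the estimator then lies in the stated interval with probability at least $2/3-\kappa$. In the ideal model they form a sample with density $\phi(p)/m$.

The event $Y<n$ has ideal probability at most $4/(sm)$, and hence real probability at most $4/(sm)+k/s$. Outside it, the sample is determined by the first $N$ labelled points. Passing from the real to the ideal model therefore costs at most $4/(sm)+2k/s\le2\kappa$. $\square$

The next lemma is the source of all our landmarks.

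**Lemma A.3.** *Let $\mathcal G$ be any family. Let $\varepsilon\le1/8$, $\delta\le1$ and $s\ge1200\varepsilon^{-6}\delta^{-2}$. Suppose every $s$-pseudorandom finite subfamily has a profile satisfying*

$$|\{p\ge1-\varepsilon\}|\ge\delta. \tag{A.2}$$

*Then there is a list of at most $\exp(Cs^5\log^2(2V))$ sets, each of size at least $\delta/4$, such that every member of $\mathcal G$ $6\varepsilon$-contains one of them.*

*Proof.* Let $k=\lceil4/(\varepsilon^3\delta)\rceil$, so that $s\ge48k^2$. The *vote set* of $k$ sets consists of the points lying in at least $(1-2\varepsilon)k$ of them.

Build a sequence $G_1,G_2,\dots$ as follows. At step $j$, list the vote sets of size at least $\delta/4$ formed from earlier terms. If some member of $\mathcal G$ $6\varepsilon$-contains none of them, call it $G_j$. Otherwise stop. We show that the sequence has fewer than

$$L=\big\lceil(k+1)^2\exp(192s^4\log^2(2V))\big\rceil$$

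terms. The final list then has at most $L^k$ entries, as required.

Suppose it reaches $L$ terms. By Lemma A.1, these have an $s$-pseudorandom subfamily with at least $(k+1)^2$ members. Let $p$ be its profile, and put

$$\phi(t)=\mathbb P\big(\mathrm{Bin}(k,t)\ge(1-2\varepsilon)k\big),\qquad m=\int\phi(p)\,d\nu,\qquad m'=\int p\,\phi(p)\,d\nu.$$

For $t\ge1-\varepsilon$, Markov's inequality gives $\phi(t)\ge1/2$. Hence $m\ge\delta/2$ by (A.2). For $t\le1-3\varepsilon$, Chebyshev's inequality gives $\phi(t)\le t/(k\varepsilon^2)\le t\varepsilon\delta/4$. So the region $p\le1-3\varepsilon$ contributes at most $\varepsilon\delta/2\le\varepsilon m$ to $m$. It follows that

$$m'\ge(1-4\varepsilon)m\ge\delta/4.$$

Draw $T_0,\dots,T_k$ independently from the subfamily, and let $A_i$ be the vote set obtained by leaving out $T_i$. Apply Lemma A.2(a), with $\eta=\varepsilon$, to each $A_i$ and each $A_i\cap T_i$. Each application has $\kappa\le3k/s$. Except with probability $6k(k+1)/s\le1/4$, every $i$ satisfies

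$$|A_i|\ge\frac\delta4,\qquad \frac{|A_i\cap T_i|}{|A_i|}\ge\frac{(1-\varepsilon)(1-4\varepsilon)}{1+\varepsilon}\ge1-6\varepsilon.$$

With probability at least $1/2$, the draws occupy distinct positions in the sequence. Fix an outcome with both properties. The draw with the latest position $6\varepsilon$-contains a listed vote set of earlier terms. This contradicts the construction. $\square$

The last two lemmas help to verify (A.2).

**Lemma A.4.** *Let $\beta\le1/32$ and $\varepsilon\le1/8$. Put*

$$\Gamma=\varepsilon^{-1}\log(1/\beta),\qquad i=\lceil2\log_2\Gamma\rceil,\qquad \delta=\beta^{i+1}/2.$$

*Suppose $a_1\ge\beta$, and $a_{2r}\ge\beta a_r$ for every positive integer $r\le1/\delta$ with $a_r\ge\delta$. Then (A.2) holds. Moreover, $1/\delta\le\Gamma^{C\log(1/\beta)}$.*

*Proof.* By induction, $a_{2^j}\ge\beta^{j+1}$ for $j\le i$. Let $r=2^i$. Since $\Gamma>27$, we have $r-1\ge\Gamma^2-1\ge(i+2)\Gamma$. Therefore

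$$|\{p\ge1-\varepsilon\}|\ge a_r-(1-\varepsilon)^{r-1}a_1\ge\beta^{i+1}-2\beta^{i+2}\ge\delta.$$

The last claim follows from the definition of $i$. $\square$

**Lemma A.5.** *For an $s$-pseudorandom family, let $\Phi_0,\Phi_1$ have at most $k$ inputs, with associated $\phi_j$ and $m_j$. Suppose $m_0\ge\delta$ and $s\ge C(k+n/\delta)$. If an estimator based on $n$ observations is $\frac43$-accurate on all sets produced by $\Phi_0$ and $\Phi_1$, then*

$$\int|\phi_1(p)-2\phi_0(p)|\,d\nu>\frac{m_0}{50n}.$$

*Proof.* Suppose not. Then $m_1\ge1.98m_0$. By (1.4), samples of size $n$ with densities $\phi_0(p)/m_0$ and $\phi_1(p)/m_1$ are within $1/100$ in total variation.

Apply Lemma A.2(b) with $\eta=1/50$, taking $C$ large enough that $\kappa\le1/20$. The estimator is at most $1.36m_0$ on the first sample, and at least $1.45m_0$ on the second, each with probability at least $31/60$. This forces a distance of at least $1/30$, a contradiction. $\square$

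### A.4 Proof of Theorem 1.1(b)

It suffices to construct a list for each scale $M$. Multiplying $\nu$ by a constant, we may take $M=1$. We may also assume that some up-set has size in $[1,2]$. Put $B=b+1$.

Choose a maximal family of up-sets with sizes in $[1,2]$ and pairwise intersections of size at most $B^{-3/2}$. Any $B$ such sets would satisfy (1.2), so the family has at most $b$ members. Their union $\Omega$ is an up-set with $1\le V\le2b$. Define

$$\mathcal G=\{T\cap\Omega:\ T\in\mathcal U,\ 1\le|T|\le2\}. \tag{A.3}$$

By maximality, every member of $\mathcal G$ is an up-set of size at least $B^{-3/2}$. A landmark for $T\cap\Omega$ is also one for $T$.

Let $\varepsilon\le1/8$ and $\beta=B^{-5}$. Take $\delta$ from Lemma A.4, and put $s=CB\varepsilon^{-6}\delta^{-2}$. Consider any $s$-pseudorandom subfamily of $\mathcal G$. Its profile has $a_1\ge\beta$.

Suppose $r\le1/\delta$ and $a_r\ge\delta$. Let $U_1,\dots,U_B$ be independent, each an intersection of $r$ independent members. By Lemma A.2(a), all their sizes lie in $[\frac23a_r,\frac43a_r]$ with probability at least $2/3$. Since $\mathbb E|U_i\cap U_j|=a_{2r}$ for $i\ne j$, with probability at least $1/2$ we have

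$$\sum_{i\ne j}|U_i\cap U_j|\le2B^2a_{2r}.$$

Fix an outcome with both properties. As $B>b$, these sets violate the overlap condition in (1.2) with $M=\frac23a_r$. Hence

$$2B^2a_{2r}\ge\tfrac23a_rB^{-1/2},$$

which gives $a_{2r}\ge\beta a_r$.

Lemma A.4 now yields (A.2), and Lemma A.3 gives

$$\Lambda_{\mathcal U}(6\varepsilon)\le Cs^5\log^2(4b)\le(\varepsilon^{-1}\log B)^{C\log B}.$$

Replace $\varepsilon$ by $\varepsilon/24$ and apply Theorem 1.2. $\square$

### A.5 Proof of Theorem 1.3

Write $n=n_0$. We first construct a monotone formula that doubles small probabilities.

Let $\ell_j$ count the aperiodic binary necklaces of length $j$, so that $\sum_{j\mid q}j\ell_j=2^q$. Taking logarithms and comparing coefficients gives the cyclotomic identity

$$\prod_{j\ge1}(1-t^j)^{\ell_j}=1-2t\qquad(0\le t<1/2).$$

Let $J=\lceil\log_2(400n)\rceil$. For each $j\le J$, form $\ell_j$ conjunctions of $j$ bits, using different bits throughout. Take the disjunction of all these conjunctions. This formula has at most $2^{J+1}\le1600n$ inputs. Its mean on Bernoulli$(t)$ bits is

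$$\psi(t)=1-\prod_{j\le J}(1-t^j)^{\ell_j}.$$

For $t\le1/4$, the identity gives

$$0\le2t-\psi(t)\le\sum_{j>J}\ell_jt^j\le\sum_{j>J}(2t)^j\le4\cdot2^{-J}t.$$

Therefore, for all $t\in[0,1]$,

$$|\psi(t)-2t|\le\frac t{100n}+2\cdot1_{\{t>1/4\}}. \tag{A.4}$$

By Theorem 1.1(a), $b\le256n^2$. Normalize the scale and define $\mathcal G$ as in (A.3). For $\varepsilon\le1/8$, put

$$\beta=(20n)^{-3},\qquad i=\lceil\log_2(2/\varepsilon)\rceil,\qquad\delta=\beta^{i+2},\qquad s=Cn\varepsilon^{-6}\delta^{-2}.$$

Consider an $s$-pseudorandom subfamily of $\mathcal G$. It has $a_1\ge(b+1)^{-3/2}\ge\beta$.

Suppose $r\le1/\delta$ and $a_r\ge\delta$. Let $\Phi_0$ be the conjunction of $r$ bits. Let $\Phi_1$ be the formula above, with each input replaced by a copy of $\Phi_0$ on fresh bits. Both produce up-sets, and $\phi_0(p)=p^r$, $\phi_1(p)=\psi(p^r)$. Lemma A.5 and (A.4) give

$$|\{p^r>1/4\}|\ge\frac{a_r}{200n}. \tag{A.5}$$

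In particular, $a_{2r}\ge a_r/(3200n)\ge\beta a_r$.

By induction, $a_r\ge\beta^{i+1}$ for $r=2^i$. For this $r$ we have $4^{-1/r}\ge1-\varepsilon$, so (A.5) implies (A.2). Lemma A.3 gives

$$\Lambda_{\mathcal U}(6\varepsilon)\le Cs^5\log^2(4b)\le(2n)^{C\log(1/\varepsilon)}.$$

Replace $\varepsilon$ by $\varepsilon/6$. $\square$

### A.6 Proof of Theorem 2.4

Normalize the scale to $M=1$. Take $\Omega=S$, and let $\mathcal G$ consist of the members of $\mathcal F$ with size in $[1,2]$. If $\mathcal G$ is nonempty, then $1\le V\le2e^H$, so $\log^2(2V)\le CH^2$. Every profile has $a_1\ge1$.

(a) Put $\delta=\varepsilon/n$ and $s=C\varepsilon^{-6}\delta^{-2}$. Suppose an $s$-pseudorandom subfamily has $|\{p\ge1-6\varepsilon\}|<\delta$. Let $g=p\,1_{\{p<1-6\varepsilon\}}$. Then $\int g\ge(1-\varepsilon)a_1$, and so

$$\frac g{\int g}\le\frac1{(1+5\varepsilon)a_1}.$$

On a sample with this density, safety makes the estimator exceed $(1+\varepsilon)^2a_1$ with probability at least $2/3$.

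On a sample with density $p/a_1$, Lemma A.2(b) with $k=1$ and $\eta=\varepsilon$ makes it at most $(1+\varepsilon)^2a_1$ with probability at least $1/2$. By (1.4), the two samples are within $n\delta=\varepsilon<1/6$ in total variation, a contradiction.

Thus Lemma A.3 applies with $6\varepsilon$ in place of $\varepsilon$, and gives the claim.

(b) Let $\varepsilon\le1/8$ and $\beta=1/(50n)$. Take $\delta$ from Lemma A.4, and put $s=Cn\varepsilon^{-6}\delta^{-2}$. Consider an $s$-pseudorandom subfamily, and suppose $r\le1/\delta$ and $a_r\ge\delta$.

Let $\Phi_0$ be the conjunction of $r$ bits, and let $\Phi_1$ be the disjunction of two copies of it on disjoint bits. The estimator is accurate on all the resulting sets, and $\phi_1(p)-2\phi_0(p)=-p^{2r}$. Lemma A.5 gives $a_{2r}\ge\beta a_r$. Apply Lemmas A.4 and A.3, and replace $\varepsilon$ by $\varepsilon/6$. $\square$
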